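\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathptmx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}

\title{\bf A Recurrent Persistent Random Walk with a Transient Skeleton.\\ An Explicit Example and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract} Cénac, de Loynes, Offret and Rousselle proved that a planar directionally reinforced random walk with positive waiting times can be recurrent while its skeleton is transient. This disproves a conjecture of Mauldin, Monticino and von Weizsäcker. We give a short, self-contained proof of their theorem. The waiting time distribution is an explicit mixture of geometric distributions, and it works for every probability of U-turn smaller than one. Its tail is positive definite, so no estimate on concentration functions is needed. Both recurrence and transience then follow from one elementary integral.\\

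\noindent
{\bf Key words} Persistent random walks {\bf .} Directionally reinforced random walks {\bf .} Fourier criteria {\bf .} Positive definite functions\\

\noindent
{\bf Mathematics Subject Classification (2020)} 60G50 {\bf .} 60K15 {\bf .} 60E10

{\small\tableofcontents}

\section{Introduction}

A persistent random walk moves along straight runs of random lengths. Its skeleton records only the points where it turns. If the skeleton is recurrent, so is the walk. The converse is less clear, since the walk may pass through a site in the middle of a long run.

For Directionally Reinforced Random Walks (DRRWs) in $\ZZ^2$, Mauldin, Monticino and von Weizsäcker \cite[Section 3]{MMW} conjectured that the walk is transient whenever it is transient along the times at which it turns into its initial direction. Siegmund-Schultze and von Weizsäcker \cite[Theorem 4]{SW} found a counterexample in which waiting times may vanish. Cénac, de Loynes, Offret and Rousselle \cite[Theorem 2.3]{CLOR} obtained one with positive waiting times, as the conjecture requires, with or without U-turns. Our purpose is to prove this last theorem by a simpler argument.

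\subsection{The model}

Fix $\rho\in[0,1)$ and a distribution $\nu$ on $\{1,2,\dots\}$. The waiting times $\tau,\tau_1,\tau_2,\dots$ are {\it i.i.d.\@} with distribution $\nu$. Independently, the directions $\{D_m\}_{m\geq1}$ form a Markov chain on $\{\pm e_1,\pm e_2\}$: the direction $D_{m+1}$ equals $-D_m$ with probability $\rho$, and each of the two directions orthogonal to $D_m$ with probability $(1-\rho)/2$. With $B_m:=\tau_1+\dots+\tau_m$ and $B_0=0$, the walk $S$ and its skeleton $Z$ are defined by
\begin{equation}
S_0=0,\qquad S_n-S_{n-1}=D_m\quad\mbox{for } B_{m-1}<n\leq B_m,\qquad Z_m:=S_{B_m}.
\end{equation}
The original DRRW corresponds to $\rho=1/3$ and the non-backtracking DRRW to $\rho=0$.

We take $D_1$ uniform on $\{\pm e_1\}$. Our almost sure conclusions then hold given $D_1=e_1$ and, by rotation, for any initial direction.

\subsection{The walk observed after each cycle}\label{cycles}

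As in \cite{SW,CLOR}, group the runs into maximal blocks of consecutive parallel runs. The blocks are independent, and alternately horizontal and vertical. The displacement of a block along its axis is distributed as
\begin{equation}\label{X}
X:=\varepsilon\sum_{i=1}^{G}(-1)^{i-1}\tau_i,\qquad \PP(G=j)=(1-\rho)\rho^{j-1}\quad(j\geq1),
\end{equation}
where $\varepsilon$ is a uniform sign and $\varepsilon,G,\tau_1,\tau_2,\dots$ are independent.

A \emph{cycle} is a horizontal block together with the following vertical block. The cycles are {\it i.i.d.}, so the position $W_n$ after $n$ cycles is an ordinary random walk. Its steps have the real characteristic function
\begin{equation}
\Phi(\theta)=\chi(s)\chi(t),\qquad \chi(s):=\EE[\cos(sX)],\qquad \theta=(s,t)\in\TT^2:=[-\pi,\pi]^2.
\end{equation}

\subsection{Overview of the article}

Section \ref{results} states two integral tests and the counterexample. They are proved in Sections \ref{prooftests} and \ref{proofexample} respectively.

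Several ingredients come from earlier work. Mixing distributions on widely separated scales, each roughly exponential in the previous one, is the idea of \cite{SW}. Lacunary step distributions appear earlier in Shepp \cite{Shepp} and Grey \cite{Grey}. Our transience test is the easy half of the Chung--Fuchs criterion \cite{CF}. Our recurrence test is a variant of \cite[Theorem 2.2]{CLOR} and keeps the outline of its proof: a second moment bound, a zero-one law and the conditional Borel--Cantelli lemma.

The simplification comes from the choice of $\nu$. Both \cite{SW} and \cite{CLOR} mix uniform distributions, couple the walk with a sequence of truncated walks, and bound return probabilities from above and below at each level. The second proof also needs a new inequality for Lévy concentration functions, five inductive constraints on the parameters and a separate step for U-turns. Its authors mention a Fourier proof as a possibility, but set it aside as tedious.

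With a mixture of geometric distributions, the Fourier proof becomes short. The tail of $\nu$ is positive definite, which gives the second moment bound at once. Moreover, $1-\Phi$ is comparable to a quadratic polynomial at each scale, so a single integral has to be computed. No result of \cite{SW,CLOR} is used, and the general criteria of \cite{CLOR} are neither needed nor reproved.

\section{Criteria and counterexample}\label{results}

\subsection{Two integral tests}\label{tests}

\begin{prop}[Fourier tests]\label{criteria}
Assume that $\nu(n)>0$ for every $n\geq1$.
\begin{enumerate}
\item If $\displaystyle\int_{\TT^2}\frac{d\theta}{1-|\Phi(\theta)|}<\infty$, then $\|Z_m\|\to\infty$ almost surely.
\item Suppose that, for some integrable function $\kappa\geq0$,
\begin{equation}\label{posdef}
\PP(\tau>|x|)=\frac1{2\pi}\int_{-\pi}^{\pi}\kappa(s)e^{isx}\,ds\qquad(x\in\ZZ).
\end{equation}
If $\displaystyle\int_{\TT^2}\frac{\kappa(s)\,d\theta}{1-\Phi(\theta)}=\infty$, then almost surely $S$ visits every site of $\ZZ^2$ infinitely often.
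\end{enumerate}
\end{prop}

\subsection{An explicit waiting time distribution}\label{example}

Set
\begin{equation}\label{q}
q_1:=\frac12,\qquad q_{k+1}:=q_k\,e^{-1/q_k},\qquad p_k:=c\,2^kq_k.
\end{equation}
Since $q_{k+1}\leq q_k/4$, we can choose $c>0$ so that $\sum_{k\geq1}p_k=1$. Define
\begin{equation}\label{nu}
\nu(n):=\sum_{k\geq1}p_k\,q_k(1-q_k)^{n-1}\qquad(n\geq1).
\end{equation}

\begin{theo}[recurrent walk, transient skeleton]\label{main}
Let $\nu$ be given by \eqref{nu} and let $\rho\in[0,1)$. Almost surely, $S$ visits every site of $\ZZ^2$ infinitely often and $\|Z_m\|\to\infty$. In particular, the DRRW and the non-backtracking DRRW with waiting time distribution $\nu$ are both recurrent, and their skeletons are transient.
\end{theo}

This contains \cite[Theorem 2.3]{CLOR}. The embedded walk in the conjecture of \cite{MMW} is a subsequence of $Z$, so it is transient too.

\begin{rem}
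For $0<\alpha<1$, Jensen's inequality gives $\EE[\tau^\alpha]\leq c\sum_k2^kq_k^{1-\alpha}$, which is finite because $q_{k+1}/q_k\to0$. This range of exponents is optimal: as noted in \cite{CLOR}, no counterexample has integrable waiting times.
\end{rem}

\section{Proofs of Section \ref{tests}}\label{prooftests}

We use three textbook facts, all of which can be found in \cite{Kal}.
\begin{itemize}
\item \emph{Paley--Zygmund inequality.} If $Y\geq0$ and $0<\EE[Y^2]<\infty$, then $\PP(Y\geq\EE[Y]/2)\geq\EE[Y]^2/(4\EE[Y^2])$.
\item \emph{Hewitt--Savage law.} An event determined by an {\it i.i.d.\@} sequence and invariant under its finite permutations has probability $0$ or $1$.
\item \emph{Conditional Borel--Cantelli lemma.} If $\{\mathcal F_n\}$ is a filtration and $E_n\in\mathcal F_{n+1}$, then $E_n$ occurs infinitely often almost surely on the event $\{\sum_n\PP(E_n\mid\mathcal F_n)=\infty\}$.
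\end{itemize}

\begin{proof}[Proof of Proposition \ref{criteria}, first part]
By Fourier inversion, for every $w\in\ZZ^2$,
\[
g(w):=\sum_{n\geq0}\PP(W_n=w)\leq\frac1{4\pi^2}\int_{\TT^2}\frac{d\theta}{1-|\Phi(\theta)|}=:M<\infty.
\]
The runs of cycle $n+1$ start at the points $W_n+y$, where $y$ goes through a finite list $L_{n+1}$, possibly with repetitions. This list is independent of $W_n$ and distributed as $L_1$, and its mean length is $2\EE[G]$. Hence, for every $z\in\ZZ^2$,
\[
\sum_{m\geq0}\PP(Z_m=z)=\EE\Big[\sum_{y\in L_1}g(z-y)\Big]\leq2\EE[G]\,M<\infty.
\]
So $Z$ almost surely visits each site finitely often, that is, $\|Z_m\|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criteria}, second part]
By \eqref{X}, the variable $X$ takes every non-zero integer value with positive probability. Therefore $|\Phi(\theta)|<1$ for $\theta\neq0$, and $\PP(W_2=w)>0$ for every $w\in\ZZ^2$. Set
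\[
f(x,y):=\PP(\tau>|x|)\,\mathbf 1_{\{y=0\}}=\frac1{4\pi^2}\int_{\TT^2}\kappa(s)e^{i(sx+ty)}\,d\theta.
\]

\noindent{\bf Step 1.} We first bound expected sums of $f$ along $W$. For $w\in\ZZ^2$,
\[
U_N(w):=\sum_{n=0}^N\EE[f(w+W_n)]=\frac1{4\pi^2}\int_{\TT^2}\kappa(s)\,\frac{1-\Phi(\theta)^{N+1}}{1-\Phi(\theta)}\,e^{i\theta\cdot w}\,d\theta.
\]
Both $\kappa$ and the fraction in the integrand are non-negative. Thus
\begin{equation}\label{max}
U_N(w)\leq U_N(0),\qquad\mbox{and}\qquad U_N(0)\xrightarrow[N\to\infty]{}\infty
\end{equation}
by Fatou's lemma and the hypothesis.

\medskip
\noindent{\bf Step 2.} We show that $h(w):=\PP\big(\sum_nf(w+W_n)=\infty\big)$ equals $1$ for every $w$. Let $Y_N:=\sum_{n=0}^Nf(W_n)$, whose mean is $U_N(0)$. Since $f\geq0$, the Markov property and \eqref{max} give
\[
\EE[Y_N^2]\leq2\sum_{m=0}^N\EE\Big[f(W_m)\sum_{n=m}^{m+N}f(W_n)\Big]=2\sum_{m=0}^N\EE[f(W_m)U_N(W_m)]\leq2U_N(0)^2.
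\]
By the Paley--Zygmund inequality, $\PP(Y_N\geq U_N(0)/2)\geq1/8$. Letting $N\to\infty$ yields $h(0)\geq1/8$, and so $h(0)=1$ by the Hewitt--Savage law. Finally, $h(0)=\sum_w\PP(W_2=w)h(w)$ with positive weights, which forces $h\equiv1$.

\medskip
\noindent{\bf Step 3.} Fix $z\in\ZZ^2$. Let $\mathcal F_n$ be generated by the first $n$ cycles, and let $E_n$ be the event that $S$ visits $z$ during cycle $n+1$, its final time excluded. Suppose that $W_n-z=(x,0)$. The next run is horizontal with a uniform sign, and $E_n$ occurs if this run heads towards $z$ and is longer than $|x|$ (for $x=0$, either sign will do). Hence
\[
\PP(E_n\mid\mathcal F_n)\geq\tfrac12f(W_n-z).
\]
These terms have an infinite sum almost surely, because $h(-z)=1$. The conditional Borel--Cantelli lemma concludes the proof.
\end{proof}

\section{Proofs of Section \ref{example}}\label{proofexample}

We write $a\asymp b$ when $a/b$ lies between two positive constants depending only on $\rho$.

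\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} We compute two transforms of $\nu$. Set $d_k(s):=|1-(1-q_k)e^{is}|^2=q_k^2+2(1-q_k)(1-\cos s)$. Summing geometric series, we find
\begin{align}
\psi(s)&:=\EE[1-\cos(s\tau)]=\sum_{k\geq1}p_k\,\Re\frac{1-e^{is}}{1-(1-q_k)e^{is}}=\sum_{k\geq1}p_k\frac{(2-q_k)(1-\cos s)}{d_k(s)},\label{psi}\\
\PP(\tau>|x|)&=\sum_{k\geq1}p_k(1-q_k)^{|x|}=\frac1{2\pi}\int_{-\pi}^\pi\kappa(s)e^{isx}\,ds,\qquad\kappa(s):=\sum_{k\geq1}p_k\frac{q_k(2-q_k)}{d_k(s)}.\label{kappa}
\end{align}
The function $\kappa$ is a mixture of Poisson kernels. It is non-negative and integrable, so \eqref{posdef} holds. Keeping only its $k$th term and using $d_k(s)\leq q_k^2+s^2$, we get
\begin{equation}\label{kappalow}
\kappa(s)\geq\frac{p_k}{2q_k}=c\,2^{k-1}\qquad\mbox{for }|s|\leq q_k.
\end{equation}
Recall that $q_k\leq1/2$. Dropping the term $q_k^2$ from $d_k$ in \eqref{psi} shows that $\psi\leq3/2$. Also $1-\cos s\asymp s^2$ and $d_k(s)\asymp q_k^2+s^2$ on $[-\pi,\pi]$, so that
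\begin{equation}\label{Psi}
\psi(s)\asymp\Psi(|s|),\qquad\mbox{where}\quad\Psi(r):=\sum_{j\geq1}2^jq_j\min\Big(1,\frac{r^2}{q_j^2}\Big).
\end{equation}

\noindent{\bf Step 2.} We pass from $\psi$ to $\Phi$. The inequality $|\sin(a+b)|\leq|\sin a|+|\sin b|$ and the Cauchy--Schwarz inequality give $1-\cos(a_1+\dots+a_j)\leq j\sum_{i=1}^j(1-\cos a_i)$. Applied to \eqref{X}, this yields $1-\chi\leq\EE[G^2]\,\psi$. In the other direction, isolating the event $\{G=1\}$ and using $0\leq\psi\leq3/2$,
\[
|\chi|\leq(1-\rho)|1-\psi|+\rho\leq1-\frac{1-\rho}3\,\psi.
\]
Since $1-ab\leq(1-a)+(1-b)$ for $a,b\in[-1,1]$, it follows that
\[
\frac{1-\rho}3\max(\psi(s),\psi(t))\leq1-|\Phi(\theta)|\leq1-\Phi(\theta)\leq\EE[G^2]\,(\psi(s)+\psi(t)).
\]
The function $\Psi$ is non-decreasing. Hence, by \eqref{Psi},
\begin{equation}\label{Phi}
1-|\Phi(\theta)|\asymp1-\Phi(\theta)\asymp\Psi(r),\qquad\mbox{where}\quad r:=\max(|s|,|t|).
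\end{equation}

\noindent{\bf Step 3.} We integrate over the square annuli $A_k:=\{\theta:q_{k+1}<r\leq q_k\}$, $k\geq1$. Because $q_{j+1}\leq q_j/4$, we have on $A_k$
\[
\Psi(r)=r^2\sum_{j\leq k}\frac{2^j}{q_j}+\sum_{j>k}2^jq_j\asymp\frac{2^k}{q_k}\big(r^2+q_kq_{k+1}\big),
\]
each of the two sums being at most twice its largest term. The area element is $8r\,dr$, so \eqref{q} gives
\begin{equation}\label{key}
\int_{A_k}\frac{d\theta}{\Psi(r)}\asymp\frac{q_k}{2^k}\int_{q_{k+1}}^{q_k}\frac{2r\,dr}{r^2+q_kq_{k+1}}=\frac{q_k}{2^k}\ln\frac{q_k}{q_{k+1}}=2^{-k}.
\end{equation}
The annuli cover $\{0<r\leq q_1\}$, and $\Psi(r)\geq2q_1=1$ for $r>q_1$. By \eqref{Phi}, \eqref{key} and \eqref{kappalow}, there is therefore a constant $C>0$ such that
\[
\int_{\TT^2}\frac{d\theta}{1-|\Phi(\theta)|}\leq C\Big(1+\sum_{k\geq1}2^{-k}\Big)<\infty
\qquad\mbox{and}\qquad
\int_{\TT^2}\frac{\kappa(s)\,d\theta}{1-\Phi(\theta)}\geq\frac1C\sum_{k\geq1}2^k\,2^{-k}=\infty.
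\]
Both parts of Proposition \ref{criteria} apply, and the theorem follows.
\end{proof}

\end{document}
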